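# A short proof of Orevkov's theorems on products of two conjugates of atom powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orevkov proved that a product of two conjugates of atom powers in a symmetric homogeneous Garside group is recognized from a left normal form occurring in any cycling or decycling orbit of its set of sliding circuits. We give a short proof, based on one identity for greatest common divisors and on the monotonicity of decycling. We also prove his companion theorem for the standard Garside structure on Artin groups of spherical type.

## Introduction

A braid is called quasipositive if it is a product of conjugates of the standard generators. Orevkov [12] showed how to recognize such products with two factors. More generally, he recognized the elements of $(x^k)^G(y^l)^G$, where $x,y$ are atoms of a suitable Garside group $G$. The purpose of this paper is to give a simpler proof of his results.

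We write $a^g=g^{-1}ag$, and $a^G$ is the conjugacy class of $a$. Let $(G,\mathcal P,\Delta)$ be a Garside structure of finite type with set of atoms $\mathcal A$ (the terminology is recalled in §1). It is *homogeneous* if the letter length $\|\cdot\|$ is additive on $\mathcal P$. It is *symmetric* if every simple element has the same prefixes as suffixes. It is *square free* if no simple element lies in $\mathcal Pa^2\mathcal P$ with $a\in\mathcal A$. The Birman–Ko–Lee structure [2] and the other dual structures [1] have all three properties.

Fix $x,y\in\mathcal A$ and $k,l\ge1$. Throughout, $x_1$ stands for an atom conjugate to $x$, and $y_1,y_2$ for atoms conjugate to $y$. The letters $A_i,B_i$ stand for simple elements related by
$$A_i\Delta^{i-1}B_i=\Delta^i,\qquad i=1,\dots,n. \tag{1}$$

**Theorem 1** [12]. *Let the Garside structure be symmetric and homogeneous. If an exponent occurring in the assertion ($k$ in (a); $k$ or $l$ in (b)) exceeds $1$, let it also be square free.*

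(a) *An element belongs to $(x^k)^G$ if and only if it has a left normal form*
$$\Delta^{-n}\cdot A_n\cdots A_1\cdot x_1^k\cdot B_1\cdots B_n,\qquad n\ge0. \tag{2}$$

(b) *An element $X$ belongs to $(x^k)^G(y^l)^G$ if and only if either it is conjugate to some $x_1^ky_1^l$, or each cycling orbit and each decycling orbit in $\operatorname{SC}(X)$ contains an element with a left normal form*
$$\Delta^{-n}\cdot A_n\cdots A_1\cdot x_1^k\cdot B_1\cdots B_n\cdot y_1^l,\qquad n\ge1. \tag{3}$$

**Theorem 2** [12]. *Let $G$ be an Artin group of spherical type with its standard Garside structure.*

(a) *An element belongs to $(x^k)^G$ if and only if its left normal form is $x_1^k$ or*
$$\Delta^{-n}\cdot A_n\cdots A_1\cdot x_1^{k-1}\cdot x_1B_1\cdot B_2\cdots B_n,\qquad n\ge1,\quad A_1\in\mathcal Px_1. \tag{4}$$

(b) *An element $X$ belongs to $(x^k)^G(y^l)^G$ if and only if either it is conjugate to some $x_1^ky_1^l$, or $\operatorname{SC}(X)$ contains an element with a left normal form*
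$$\Delta^{-n}\cdot A_n\cdots A_1\cdot x_1^{k-1}\cdot x_1B_1\cdot B_2\cdots B_{n-1}\cdot B_ny_1\cdot y_1^{l-1},\qquad n\ge1, \tag{5}$$
*where $A_1\in\mathcal Px_1$ and $A_n\in\tilde y_1\mathcal P$ for $\tilde y_1=\Delta^ny_1\Delta^{-n}$. For $n=1$, the block $x_1B_1\cdots B_ny_1$ is the single factor $x_1B_1y_1$, and $A_1\in\tilde y_1\mathcal Px_1$.*

**Remarks.** (1). We know of two earlier proofs of Theorem 1(b). The one in [12] uses the sliding circuits graph: its connectedness, the division of its arrows into black and grey ones, and the fact that transport acts on it by automorphisms. The one in [13] is limited to square free structures. It uses the blocking property [12; §7] and a case analysis of conjugations by simple elements. Our proof needs neither the graph, nor the blocking property, nor right normal forms.

(2). The new step is Lemma 3.3. If $Z=UV$ and $V=Q^{-1}y_1^lQ$ with $Q$ reduced, then $Q^{-1}=V\wedge1$, and so
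$$UQ^{-1}=Z\wedge U.$$
Thus a common lower bound for $\inf Z$ and $\inf U$ also bounds $\inf QUQ^{-1}$. In our situation this puts $QZQ^{-1}$ in the form (3), and decycling $Z$ removes $Q$ piece by piece. A short induction then shows that iterated decycling brings every super summit element to the form (3). For square free structures this last statement also follows from [13; Cor. 1.3]. The polynomial time bound of [13] is not reproved here.

(3). The following ideas are borrowed.

- The choice of a minimal $n$ and Lemma 3.1 come from [12; Lemmas 3.3, 3.4]. Lemma 3.2 is a relative of [12; Lemma 3.6(b)], and Lemma 2.2 merges [12; Lemmas 3.2, 4.4].
- In §4 we keep the plan of [12; Lemmas 4.10–4.12], including the exchange of $x$ and $y$ in the last case. The exchange condition in Coxeter groups replaces the Brieskorn–Saito chains used there.
- Cutting a conjugator into simple steps goes back to [7], and closure of super summit conjugators under $\wedge$ to [8]. The monotonicity of decycling is the elementary part of the theory of transport [9, 14].
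- The passage from $V$ to $QVQ^{-1}$ is the swap of [11].

No statement of [12] or [13] is used in the proofs.

## §1. Facts from Garside theory used in the proofs

We follow [10]; see also [5, 7]. The order $a\preccurlyeq b\Leftrightarrow a^{-1}b\in\mathcal P$ makes $G$ a lattice with operations $\wedge,\vee$. Left multiplications and right multiplication by $\Delta$ are automorphisms of this lattice, and $\tau(a)=a^\Delta$ permutes the atoms. If $P=ab$ with $a,b\in\mathcal P$, then $a$ is a *prefix* and $b$ is a *suffix* of $P$. The *simple* elements are the prefixes of $\Delta$, or equivalently its suffixes. We assume that $\Delta$ is not an atom, since otherwise $G=\langle\Delta\rangle$ and there is nothing to prove.

For simple $A$ we put $\partial A=A^{-1}\Delta$. A product $A\cdot B$ of simple elements is *left weighted* if $\partial A\wedge B=1$. Each $Z\in G$ has a unique *left normal form* $\Delta^p\cdot C_1\cdots C_r$, where the $C_i$ are simple, differ from $1$ and $\Delta$, and form left weighted consecutive pairs. In a normal form, a power $x_1^k$ counts as $k$ factors.

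We put $\inf Z=p$, $\ell(Z)=r$ and $\sup Z=p+r$. The numbers $\inf Z$ and $\sup Z$ are the best exponents in $\Delta^{\inf Z}\preccurlyeq Z\preccurlyeq\Delta^{\sup Z}$. Hence $\inf ZZ'\ge\inf Z+\inf Z'$ and $\inf Z^{-1}=-\sup Z$. For $r>0$, the initial and final factors are $\iota(Z)=\tau^{-p}(C_1)$ and $\varphi(Z)=C_r$, and
$$Z\varphi(Z)^{-1}=Z\wedge\Delta^{\sup Z-1}. \tag{6}$$

*Cycling*, *decycling* and *cyclic sliding* are defined by
$$\mathbf c(Z)=Z^{\iota(Z)},\qquad \mathbf d(Z)=Z^{\varphi(Z)^{-1}},\qquad \mathfrak s(Z)=Z^{\mathfrak p(Z)},\quad\text{where }\ \mathfrak p(Z)=\iota(Z)\wedge\partial\varphi(Z).$$
The *super summit set* $\operatorname{SSS}(X)$ consists of the conjugates of $X$ with maximal $\inf$ and minimal $\sup$. The *set of sliding circuits* $\operatorname{SC}(X)$ consists of the $\mathfrak s$-periodic conjugates of $X$. We use the following standard facts.

**(F1)** [7, 10]. Relations (1) imply $(B_1\cdots B_n)^{-1}=\Delta^{-n}\cdot A_n\cdots A_1$. If $B_1\cdots B_n$ is a left normal form, then so is the right hand side. Here $\partial A_1=B_1$ and $\tau^n(A_n)=\partial B_n$.

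**(F2)** [10]. The maps $\mathbf c,\mathbf d,\mathfrak s$ do not decrease $\inf$ and do not increase $\sup$. Some iterate $\mathfrak s^m(X)$ lies in $\operatorname{SC}(X)$.

**(F3)** [10; Prop. 2]. Every element of $\operatorname{SC}(X)$ lies in $\operatorname{SSS}(X)$ and is periodic under both $\mathbf c$ and $\mathbf d$.

**(F4)** [10; Lemma 4]. If $\ell(\mathbf c\mathbf d(Z))=\ell(Z)\ge2$, then $\mathbf c\mathbf d(Z)=\mathbf d\mathbf c(Z)=\mathfrak s(Z)$.

In the standard structure on an Artin group, the simple elements are the lifts of the elements of the Coxeter group by reduced words [4, 6]. For atoms $a,b$ and a simple element $A$, the following hold. The last one is a form of the exchange condition [3; Ch. IV, §1].

**(A1).** $aA$ is simple if and only if $a$ is not a prefix of $A$. Likewise, $Aa$ is simple if and only if $a$ is not a suffix of $A$.

**(A2).** For $a\ne b$, one has $a\vee b=aba\ldots=bab\ldots$, with $m_{ab}$ letters on each side, where $(m_{ab})$ is the Coxeter matrix.

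**(A3).** If $aA$ and $Ab$ are simple, then either $aAb$ is simple or $aA=Ab$.

The "if" parts of both theorems follow from (F1): the displayed products are equal to $(x_1^k)^P$ or to $(x_1^k)^Py_1^l$ with $P=B_1\cdots B_n$. It remains to prove the "only if" parts.

## §2. Reduced conjugators: proof of Theorems 1(a) and 2(a)

In this section we assume the hypothesis of Theorem 1 (*the symmetric case*) or that of Theorem 2 (*the standard case*).

**Lemma 2.1.** *Let $a$ be an atom.*

(a) *In the symmetric case, let $t\in\mathcal P$. If $at$ is simple, then $a^t$ is an atom. If $ta$ is simple, then $tat^{-1}$ is an atom.*

(b) *In both cases, if $b\ne a$ is an atom and $t=a^{-1}(a\vee b)$, then $a^t$ is an atom.*

*Proof.* (a) The suffix $t$ of $at$ is also a prefix of it. So $a^t$ is positive, and it has length $1$ by homogeneity. The second assertion is proved in the same way.

(b) In the symmetric case apply (a). In the standard case, (A2) gives $at=ta$ or $at=tb$. ∎

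Call a pair $(a,P)\in\mathcal A\times\mathcal P$ *reduced* if $a^t$ is not an atom for any prefix $t\ne1$ of $P$. Any pair can be reduced: if $t$ is a maximal prefix of $P$ such that $a^t$ is an atom, then $(a^t,t^{-1}P)$ is reduced. Since $\tau$ permutes the atoms, a conjugator of an atom power can always be taken positive. Hence every element of $(x^k)^G$ equals $(x_1^k)^P$ for a reduced pair $(x_1,P)$. Theorems 1(a) and 2(a) therefore follow from part (c) of the next lemma.

**Lemma 2.2.** *Let $(x_1,P)$ be reduced and let $U=(x_1^k)^P$.*

(a) *The only atom which is a prefix of $x_1^kP$ is $x_1$.*

(b) *$U\wedge1=P^{-1}$. In the symmetric case, also $P\wedge\partial x_1=1$.*

(c) *We have $\inf P=0$. If $B_1\cdots B_n$ is the left normal form of $P$, then that of $U$ is (2) in the symmetric case, and $x_1^k$ or (4) in the standard case.*

*Proof.* (a) Suppose that an atom $b\ne x_1$ is a prefix of $x_1^kP$. Then $t=x_1^{-1}(x_1\vee b)$ is a nontrivial prefix of $x_1^{k-1}P$. For $k=1$, Lemma 2.1(b) shows that the pair is not reduced. For $k\ge2$, induction gives $x_1\preccurlyeq t$. Then $x_1^2\preccurlyeq x_1\vee b\preccurlyeq\Delta$, which is excluded by square freeness or by (A1).

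(b) Reducedness gives $x_1\not\preccurlyeq P$. So $x_1^kP\wedge P=1$ by (a), and we multiply this by $P^{-1}$ on the left. The second assertion follows from Lemma 2.1(a) with $t=P\wedge\partial x_1$.

(c) Since $x_1\not\preccurlyeq P$, we have $\inf P=0$. The pair $x_1\cdot x_1$ is left weighted whenever $k\ge2$, so we may assume $n\ge1$. In the symmetric case, $x_1^k\cdot B_1\cdots B_n$ is a left normal form by (b).

In the standard case, $x_1B_1$ is simple by (A1), whence $A_1=\Delta(x_1B_1)^{-1}x_1\in\mathcal Px_1$. The pair $x_1\cdot x_1B_1$ is left weighted by (a). For $n\ge2$, so is $x_1B_1\cdot B_2$, because $\partial(x_1B_1)\preccurlyeq\partial B_1$.

In both cases we may put the normal form (F1) of $P^{-1}$ in front, because $\partial A_1\wedge x_1^kP\preccurlyeq P\wedge x_1^kP=1$. ∎

From now on we fix $X\in(x^k)^G(y^l)^G$. Let $n$ be the least integer such that $X^G$ contains an element
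$$Y=Uy_1^l,\qquad U\in(x^k)^G,\quad \inf U\ge-n. \tag{7}$$
We call the elements (7) of $X^G$ *short*. They form a $\tau$-invariant set. For a short element we always write $U=(x_1^k)^P$ as in Lemma 2.2. By the minimality of $n$, the normal form $P=B_1\cdots B_n$ has exactly $n$ factors. If $n=0$, then $X$ is conjugate to $x_1^ky_1^l$, and both theorems hold. So **we assume that $n\ge1$**.

The element $Y$ is conjugate to $(Py_1^lP^{-1})x_1^k$, and $\inf Py_1^lP^{-1}\ge-n$. Hence $n$ does not change when $x^k$ and $y^l$ are exchanged, and everything below may also be applied after this exchange.

**Lemma 2.3.** *Let $Y=Uy_1^l$ be short and let $F=\varphi(U)$.*

(a) *$Fy_1F^{-1}$ is not an atom.*

(b) *If $t$ is a prefix of $\iota(U)=\partial B_n$ and $y_1^t$ is an atom, then $Y^t$ is short.*

*Proof.* (a) Either $F=B_n$, or $n=1$ and $F=x_1B_1$. In both cases $FUF^{-1}=(x_1^k)^{B_1\cdots B_{n-1}}$, whose infimum is at least $1-n$. If $Fy_1F^{-1}$ were an atom, then $FYF^{-1}$ would contradict the minimality of $n$.

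(b) The element $B_nt$ is simple. So $\sup Pt\le n$ and $\inf U^t\ge-n$. ∎

## §3. Symmetric case: proof of Theorem 1(b)

Assume the hypothesis of Theorem 1(b), and put $q=n+k+l$.

**Lemma 3.1.** *If $Y$ is short, then its left normal form is (3), and $\mathfrak s(Y)$ is short.*

*Proof.* By Lemmas 2.1(a) and 2.3(a), $B_ny_1$ is not simple. So $B_n\cdot y_1$ is left weighted, and $y_1^l$ may be appended to the normal form (2) of $U$. Consequently $\mathfrak p(Y)=\partial B_n\wedge\partial y_1$. This element conjugates $y_1$ to an atom by Lemma 2.1(a), so Lemma 2.3(b) applies. ∎

By (F2) and (F3), some short element lies in $\operatorname{SSS}(X)$. Hence all elements of $\operatorname{SSS}(X)$ have infimum $-n$ and supremum $q$, and all short elements belong to $\operatorname{SSS}(X)$.

**Lemma 3.2.** *Let $Y=Uy_1^l$ be short. Let $Q\in\mathcal P$ satisfy $Q\wedge\partial y_1=1$ and $Y^Q\in\operatorname{SSS}(X)$. Then $\mathbf d^j(Y^Q)=Y$ for some $j\ge0$.*

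*Proof.* We use induction on $\|Q\|$. Let $Q\ne1$, and put $Z=Y^Q$ and $F=\varphi(Z)$. We have $Yy_1^{-1}\preccurlyeq YQ=QZ$. By (3), also $Yy_1^{-1}\preccurlyeq\Delta^{q-1}\preccurlyeq Q\Delta^{q-1}$. So (6) gives
$$Yy_1^{-1}\preccurlyeq Q(Z\wedge\Delta^{q-1})=QZF^{-1}=YQF^{-1}.$$
This means that $y_1Q=RF$ with $R\in\mathcal P$.

By hypothesis, $y_1Q\wedge\Delta=y_1$. In particular $y_1Q$ is not simple, so $R\ne1$. An atom which is a prefix of $R$ is a prefix of $y_1Q\wedge\Delta$, and so it is $y_1$. Cancelling it, we get $Q=Q'F$ with $Q'\in\mathcal P$. Then $\mathbf d(Z)=Y^{Q'}$, and the induction hypothesis applies to $Q'$. ∎

**Lemma 3.3.** *Let $Z=UV\in\operatorname{SSS}(X)$ with $U\in(x^k)^G$ and $V\in(y^l)^G$. If $\inf U\ge-n$ or $\inf V\ge-n$, then $\mathbf d^j(Z)$ is short for some $j\ge0$.*

*Proof.* Suppose that $\inf U\ge-n$. Write $V=(y_1^l)^Q$ with $(y_1,Q)$ reduced. By Lemma 2.2(b), $Q\wedge\partial y_1=1$ and
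$$\Delta^{-n}\preccurlyeq Z\wedge U=U(V\wedge1)=UQ^{-1}.$$
Since $Q$ is positive, $\inf QUQ^{-1}\ge-n$. Thus $Y=QZQ^{-1}=(QUQ^{-1})y_1^l$ is short, and Lemma 3.2 applies.

Suppose that $\inf V\ge-n$. Write $Z=V\,U^V$ and apply the first case with $x^k$ and $y^l$ exchanged. We obtain $\mathbf d^i(Z)=V'x_1^k=x_1^kV''$ for some $i\ge0$, with $V',V''\in(y^l)^G$. The first case now applies to the product $x_1^kV''$. ∎

**Proposition 3.4.** *For every $Z\in\operatorname{SSS}(X)$, there is $j\ge0$ such that $\mathbf d^j(Z)$ is short.*

*Proof.* The set
$$\Omega=\{g\mid X^g\in\operatorname{SSS}(X)\}=\{g\mid g\Delta^{-n}\preccurlyeq Xg\preccurlyeq g\Delta^q\}$$
is closed under $\wedge$ and under right multiplication by $\Delta^{\pm1}$. Define $D:\Omega\to\Omega$ by $D(g)=g\varphi(X^g)^{-1}$, so that $X^{D(g)}=\mathbf d(X^g)$. By (6),
$$D(g)=g\wedge X^{-1}g\Delta^{q-1}.$$
Hence $D$ preserves $\preccurlyeq$ and commutes with right multiplication by $\Delta$.

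Let $Z=X^g$, and let $X^h=Uy_1^l$ be short. Multiplying $h$ on the right by a power of $\Delta$, we may assume that $h\preccurlyeq g\preccurlyeq h\Delta^r$ for some $r\ge0$. We prove the assertion for all such pairs $(g,h)$ by induction on $r$. For $r=0$ it is clear.

For $r\ge1$, put $f=g\wedge h\Delta\in\Omega$. Then $s=h^{-1}f$ is simple and $f\preccurlyeq g\preccurlyeq f\Delta^{r-1}$. We have $X^f=U^s(y_1^l)^s$ and $\inf(y_1^l)^s\ge-1\ge-n$. By Lemma 3.3, $X^{D^i(f)}$ is short for some $i\ge0$. Since
$$D^i(f)\preccurlyeq D^i(g)\preccurlyeq D^i(f)\Delta^{r-1},$$
the induction hypothesis applies to the pair $(D^i(g),D^i(f))$. ∎

*Proof of Theorem 1(b).* Let $Z\in\operatorname{SC}(X)$. By (F3) and Proposition 3.4, its decycling orbit contains a short element $Y=\mathbf d^j(Z)$. Choose $N\ge j$ with $\mathbf d^N(Z)=Z$. By (F4), we have $\mathbf c\mathbf d=\mathbf d\mathbf c=\mathfrak s$ on $\operatorname{SSS}(X)$. Therefore
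$$\mathbf c^{N-j}(Z)=\mathbf c^{N-j}\mathbf d^{N-j}(Y)=\mathfrak s^{N-j}(Y).$$
By Lemma 3.1, both $Y$ and this element of the cycling orbit of $Z$ have a left normal form (3). ∎

## §4. Standard case: proof of Theorem 2(b)

Assume the hypothesis of Theorem 2, and now put $q=n+k+l-2$. Call a short element $Y$ *tight* if $\sup Y\le q$. For a short element $Y=Uy_1^l$ we write $F=\varphi(U)$. Thus $F=B_n$ for $n\ge2$, and $F=x_1B_1$ for $n=1$.

**Lemma 4.1.** *A short element $Y$ is tight if and only if $Fy_1$ is simple. In this case its left normal form is as described in Theorem 2(b).*

*Proof.* If $Fy_1$ is not simple, then appending $y_1^l$ to (4) gives a left normal form, and $\sup Y=q+1$.

Let $Fy_1$ be simple. Suppose that an atom $a$ is a prefix of $Fy_1$ but not of $F$. By (A1), $aF$ is simple and $aFy_1$ is not. Then $aF=Fy_1$ by (A3), contrary to Lemma 2.3(a). So the same atoms are prefixes of $F$ and of $Fy_1$, and (4) remains a left normal form when $F$ is replaced by $Fy_1$. The pair $Fy_1\cdot y_1$ is left weighted by (A1). Hence (5) is the left normal form of $Y$, and $\sup Y=q$.

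Since $B_ny_1$ is simple, $y_1\preccurlyeq\partial B_n=\tau^n(A_n)$, that is, $A_n\in\tilde y_1\mathcal P$. For $n=1$, write $\Delta=x_1B_1y_1E$ with $E\in\mathcal P$. Then $A_1=\Delta B_1^{-1}=\tilde y_1\tau^{-1}(E)x_1$. ∎

**Lemma 4.2.** *A tight element exists.*

*Proof.* Choose a short element $Y=(x_1^k)^Py_1^l$ with $\|P\|$ minimal. Then $y_1$ is not a suffix of $B_n$, since otherwise $y_1Yy_1^{-1}=(x_1^k)^{Py_1^{-1}}y_1^l$ would be a better choice. So $B_ny_1$ is simple, which suffices for $n\ge2$. For $n=1$, the equality $x_1B_1=B_1y_1$ is excluded by Lemma 2.3(a), so $x_1B_1y_1$ is simple by (A3). ∎

**Lemma 4.3.** *If $Y$ is tight, then so is $\mathfrak s(Y)$.*

*Proof.* By (F2), it is enough to show that $\mathfrak s(Y)$ is short.

Case 1. $n\ge2$ or $l\ge2$. Then $\varphi=\varphi(Y)$ is $y_1$ or $B_ny_1$, and $\iota(Y)=\partial B_n=y_1E$ with $E\in\mathcal P$. Reduce the pair $(y_1,E)$: write $E=tE'$, where $y_2=y_1^t$ is an atom and $(y_2,E')$ is reduced. Then $\iota(Y)=ty_2E'$.

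The element $\varphi t$ is a suffix of $B_ny_1t\preccurlyeq\Delta$, so it is simple. It ends with $y_1t=ty_2$, so $y_2\not\preccurlyeq\partial(\varphi t)$ by (A1). By Lemma 2.2(a), $y_2E'\wedge\partial(\varphi t)=1$. Multiplying by $t$ on the left gives $\mathfrak p(Y)=t$, and Lemma 2.3(b) applies.

Case 2. $n=l=1$. Here $Y=F^{-1}x_1^kFy_1$ and $\varphi(Y)=Fy_1$, so $\mathbf d(Y)=(Fy_1F^{-1})x_1^k$. This element is tight with $x^k$ and $y^l$ exchanged. By Lemmas 2.2 and 4.1, we can write $\mathbf d(Y)=B^{-1}y_2Bx_1^k$, where $y_2B$ is simple and $\iota(\mathbf d(Y))=B^{-1}\Delta$. Hence
$$\mathbf c\mathbf d(Y)=\tau\big(y_2Bx_1^kB^{-1}\big)=\tau\big((y_2B)\,x_1^k\,(y_2B)^{-1}\,y_2\big).$$
This element is short, and it is tight by (F2). By Lemma 4.1, $\ell(\mathbf c\mathbf d(Y))=\ell(Y)=k+1\ge2$. So it equals $\mathfrak s(Y)$ by (F4). ∎

*Proof of Theorem 2(b).* By Lemmas 4.2 and 4.3 and by (F2), $\operatorname{SC}(X)$ contains a tight element. Its left normal form is given by Lemma 4.1. ∎
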